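\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bfseries Remark}
\newcommand{\fm}[2]{\langle #1,#2\rangle}
\def\Z{{\mathbb Z}}
\def\CP{{\mathcal P}}
\def\SR{{\mathsf R}}
\def\SL{{\mathsf L}}
\def\SF{{\mathsf F}}
\def\ST{{\mathsf T}}
\def\SW{{\mathsf W}}
\def\SZ{{\mathsf Z}}
\def\bk{{\mathbf k}}
\def\bm{{\mathbf m}}
\def\bp{{\mathbf p}}
\def\bq{{\mathbf q}}
\def\br{{\mathbf r}}
\def\bt{{\mathbf t}}
\def\bi{{\mathbf i}}
\def\eps{\varepsilon}
\begin{document}

\begin{center}
{\bf\Large\sc
Pentagon equation and quantum dilogarithm\\[1mm]
identities for pairs of Dynkin diagrams
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that Keller's quantum dilogarithm identity for a pair of
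simply laced Dynkin diagrams follows from the pentagon identity in
finitely many steps whenever one of the diagrams has type $A$ or~$D$.
This covers all pairs but six.
\end{abstract}

\section{Introduction. Main results.}

Let $Q$ be a quiver without loops and 2--cycles, with vertex set $V$.
On the lattice $\Z^V$ define $\fm{e_u}{e_v}$ as the number of arrows
$u\to v$ minus the number of arrows $v\to u$, and let
$y^\alpha y^\beta=q^{\fm{\alpha}{\beta}/2}\,y^{\alpha+\beta}$.
A vector is {\em positive} if it is nonzero and has no negative
coordinate. To a positive vector $\gamma$ we attach the
{\em quantum dilogarithm}
\[
 [\gamma]=\sum_{m\geq 0}
 \frac{q^{m^2/2}\,y^{m\gamma}}{(q^m-1)(q^m-q)\cdots(q^m-q^{m-1})}\,.
\]
These series obey a commutation rule and the pentagon identity
\cite{FK,Ke1}:
\begin{align}
\label{comm}
 [\alpha][\beta]&=[\beta][\alpha]
 &&\text{if } \fm{\alpha}{\beta}=0\,,\\
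\label{pent}
 [\alpha][\beta]&=[\beta][\alpha+\beta][\alpha]
 &&\text{if } \fm{\alpha}{\beta}=1\,.
\end{align}
If $\fm{v_2}{v_1}=\fm{v_3}{v_2}=\fm{v_1}{v_3}=1$, they give
\begin{equation}\label{44}
\begin{aligned}
{} [v_1][v_3][v_1+v_2][v_2]
 &=[v_1][v_1+v_2][v_2][v_2+v_3][v_3]\\
 &=[v_2][v_2+v_3][v_1][v_3]\,.
\end{aligned}
\end{equation}
This relation, due to Kashaev--Volkov and Sergeev, underlies a solution
of the tetrahedron equation. Bytsko and Volkov \cite{BV} deduced from it
a family of identities for triangular quivers. We shall use it to reduce
the identities behind Zamolodchikov periodicity to (\ref{comm})
and~(\ref{pent}).

\begin{defn}
The group $\CP(Q)$ is generated by symbols $[\gamma]$, with $\gamma$
positive, subject to the relations (\ref{comm}) and (\ref{pent}).
An identity is {\em accessible} if it holds in $\CP(Q)$.
For products without inverse factors, $\SW\equiv\SW'$ means that $\SW$
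can be turned into $\SW'$ by applying (\ref{comm}) and (\ref{pent}) to
consecutive factors.
\end{defn}

Let $X$ be a Dynkin diagram of type $A$, $D$ or $E$, with vertex set $I$,
simple roots $\alpha_i$, simple reflections $s_i$ and Coxeter number~$h$.
We write $i\sim j$ for adjacent vertices. Choose colours
$\eps_i\in\Z/2$ which differ at adjacent vertices. For an integer $p$,
let $I_p$ be the set of vertices of colour $p$ modulo~2, and put
\[
 \sigma_p=\prod_{i\in I_p}s_i\,,\qquad
 \beta_{k,i}=\sigma_{\eps_i-k}\cdots\sigma_{\eps_i-2}\,
 \sigma_{\eps_i-1}(\alpha_i)\,,\qquad 0\leq k\leq h-1\,.
\]
Let $X'$ be a second such diagram, with data $I'$, $\alpha'_a$, $h'$,
$\eps_a$, $\beta'_{k,a}$.

\begin{defn}
The {\em square product} $X\square X'$ is a quiver on $I\times I'$.
The parity of a vertex $(i,a)$ is that of $\eps_i+\eps_a$.
Each $X$--edge $\{(i,a),(j,a)\}$, $i\sim j$, points from its odd end to
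its even end. Each $X'$--edge $\{(i,a),(i,b)\}$, $a\sim b$, points from
its even end to its odd end.
\end{defn}

We identify $e_{(i,a)}$ with $\alpha_i\otimes\alpha'_a$.
{\em Keller's identity} \cite{Ke1} for the pair $(X,X')$ reads
\begin{equation}\label{keller}
 \prod_{0\leq k<h}^{\rightarrow}\
 \prod_{\eps_i+\eps_a=k}[\beta_{k,i}\otimes\alpha'_a]
 \;=
 \prod_{0\leq k<h'}^{\rightarrow}\
 \prod_{\eps_i+\eps_a=k+1}[\alpha_i\otimes\beta'_{k,a}]\,.
\end{equation}
Here $k$ increases from left to right, and each inner product, taken
over the vertices of the indicated parity, consists of commuting factors.

Identity (\ref{keller}) is the quantum form of the periodicity of the
Y--system of $(X,X')$, which Keller proved by categorical methods
\cite{Ke2}. For $X'=A_{\ell-1}$ its classical counterparts are the
level $\ell$ dilogarithm identities of conformal field theory \cite{Na1}.
These methods leave open whether (\ref{keller}) is a new property of the
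quantum dilogarithm or a formal consequence of the pentagon.
Our main result answers this question for all the infinite families of
pairs.

\begin{thm}\label{main}
If at least one of the diagrams $X$, $X'$ has type $A$ or $D$, then
identity (\ref{keller}) is accessible.
\end{thm}

In particular, (\ref{keller}) holds for every family of invertible
elements satisfying (\ref{comm}) and (\ref{pent}), whether or not it
comes from a quantum torus.

\begin{rem}
The six pairs with both diagrams of type $E$ are not covered, and we do
not know whether their identities are accessible.
\end{rem}

The question of which cluster identities reduce to the pentagon was
studied by Kim and Yamazaki \cite{KY}, who treated the pair $(A_3,A_3)$
by an explicit computation. A reduction exists whenever the cycles of the
exchange graph are generated by squares and pentagons. This holds for
Dynkin and Euclidean quivers \cite{QT}, which account for (\ref{keller})
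when one diagram is $A_1$ and for a few small pairs, but it fails for
general quivers \cite{FST,KY}. Identities for two diagrams of type $A$
were studied by Allman and Rim\'anyi \cite{AR}, and Rim\'anyi \cite{Ri}
recently gave combinatorial and algebraic proofs for $(A_2,A_2)$.
Accessibility for two diagrams of type $A$ can also be extracted from
the work of Balitskiy and Wellman on cycles of plabic graphs \cite{BW}.
For general cluster identities, Nakanishi \cite{Na2} obtained reductions
in which the pentagon may be used infinitely often.
\vspace{2mm}

The first step towards Theorem~\ref{main} is an identity for $X'=A_n$
whose derivation needs no inverses. Let $\Gamma$ be the infinite quiver
of Hernandez and Leclerc \cite{HL}. It has a basis vector $e_{i,r}$ for
each {\em level} $r\in\Z$ and each $i\in I_r$, and its arrows are given by
\begin{equation}\label{gamma}
 \fm{e_{i,r}}{e_{i,r+2}}=1\,,\qquad
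 \fm{e_{j,r+1}}{e_{i,r}}=1\quad\text{for } j\sim i\,.
\end{equation}
On the levels $1,\ldots,2n$ we write
$e_{i,r}=\alpha_i\otimes\alpha'_a$ with $a=\lceil r/2\rceil$. Put
\[
 \SF_r=\prod_{i\in I_r}
 [e_{i,r}+e_{i,r+2}+\cdots+e_{i,r'}]\cdots
 [e_{i,r}+e_{i,r+2}]\,[e_{i,r}]\,,
\]
where $r'\in\{2n-1,2n\}$ has the parity of $r$.

\begin{thm}\label{typeA}
For every $X$ and every $n\geq1$ we have, in the quiver $\Gamma$,
\begin{equation}\label{tri}
 \prod_{0\leq k<h}^{\rightarrow}\ \prod_{i\in I_{k+1}}\
 \prod_{1\leq a\leq n}^{\rightarrow}[\beta_{k,i}\otimes\alpha'_a]
 \;\equiv\;\SF_{2n}\cdots\SF_2\,\SF_1\,.
\end{equation}
\end{thm}

As an example, take $X=A_2$ and $n=2$. There is one basis vector $v_r$
on each level, and we abbreviate $[v_r]$ to $[r]$ and $[v_r+v_s]$
to~$[rs]$. Then
\begin{align*}
 [1][3][12][34][2][4]
 &\equiv\underline{[1][3][12][2]}\,[34][4]
 \equiv[2][23][1]\,\underline{[3][34][4]}\\
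 &\equiv[2][4][23]\,\underline{[1][3]}
 \equiv\underline{[2][4][23][3]}\,[13][1]\\
 &\equiv[3][34]\,\underline{[2][4]}\,[13][1]
 \equiv\underline{[3][34][4]}\,[24][2][13][1]\\
 &\equiv[4][3][24][2][13][1]\,.
\end{align*}
We have marked the places where (\ref{pent}) or (\ref{44}) is applied.
\vspace{1mm}

Section~2 states the steps of the proof. Sections 2.1 and 2.2 relate
products of dilogarithms to mutation sequences and height functions.
In Section~2.3 relation (\ref{44}) yields a Yang--Baxter equation for
rows of dilogarithms, which settles type~$A$. In Section~2.4 we use
type $A$ to show that, in type $D$, the quotient of the two sides of
(\ref{keller}) can be conjugated into many different hyperplanes.
Section~2.5 concludes that this quotient is trivial. The proofs of the
lemmas and propositions are collected in the Appendix.

\section{Ingredients of the proof}

We use the following standard facts on the longest element $w_0$ of the
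Weyl group \cite[Ch.~V, \S6, Ex.~2]{Bo}. Let $B_p$ be the word listing
the elements of $I_p$. Then $B_pB_{p+1}\cdots B_{p+h-1}$ is a reduced
word for $w_0$. Its inversion roots are the $\beta_{k,i}$ with
$i\in I_{p+k}$, and they list each positive root once.
Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. Since
$\beta_{0,i}=\alpha_i$ and $\beta_{h-1,i}=\alpha_{i^*}$, the first block
gives the simple roots of colour $p$, the last block gives those of
colour $p+1$, and $\eps_{i^*}=\eps_i+h$.

\subsection{Products and mutation sequences}

The following observation is used in a similar form in \cite{BV,Mu}.

\begin{lem}\label{del}
For $S\subset V$, let $\pi_S$ delete from a product every factor
$[\gamma]^{\pm1}$ whose vector is not supported in $S$. Then $\pi_S$
preserves the relation $\equiv$ and defines a homomorphism from
$\CP(Q)$ to the group of the full subquiver on $S$, hence also an
endomorphism of $\CP(Q)$.
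\end{lem}

By a {\em seed} we mean a basis $(c_v)_{v\in V}$ of $\Z^V$ obtained from
the initial one, $c_v=e_v$, by mutations. Mutation at $k$ acts by
\begin{equation}\label{mut}
 c_k\mapsto-c_k\,,\qquad
 c_j\mapsto c_j+\max\bigl(0,\,\delta\fm{c_j}{c_k}\bigr)\,c_k
 \quad(j\neq k)\,,
\end{equation}
where the sign $\delta$ makes $\delta c_k$ positive. Let $(g_v)$ be the
dual basis. Mutation at $k$ does not change $g_v$ for $v\neq k$.
We need two results on these $c$-- and $g$--vectors, which follow from
\cite[Theorem~1.7]{DWZ} and~\cite{NZ}.
\begin{itemize}
\item[(F1)] The sign $\delta$ always exists, and the quiver defined by
the numbers $\fm{c_u}{c_v}$ changes by the usual quiver mutation.
\item[(F2)] If another seed is taken as the initial one, then the vectors
$g_v$ of all seeds are transformed by one and the same bijection.
So an equality between two of them does not depend on the initial seed.
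\end{itemize}

For a sequence $\bk$ of mutations starting at a given seed, let
$\Pi(\bk)$ be the product, from left to right, of the factors
$[\delta c_k]^{\delta}$. The sequence is {\em green} if all the signs
are positive.

\begin{defn}
Two sequences starting at the same quiver are {\em homotopic},
$\bk\simeq\bk'$, if they are related by the following moves, where
arrows refer to the current quiver:
\begin{itemize}
\item insertion or removal of $(k,k)$;
\item $(j,k)\leftrightarrow(k,j)$, if no arrow joins $j$ and $k$;
\item $(j,k)\leftrightarrow(k,j,k)$, if exactly one arrow joins $j$ and
$k$; the labels $j$ and $k$ are then exchanged in the rest of the sequence.
\end{itemize}
\end{defn}

These moves are the usual periodicities of rank two. Thus a homotopy has
an associated permutation $\tau$ of $V$, the final seeds satisfy
$c_v=c'_{\tau(v)}$, and $\bk\,\bm\simeq\bk'\,\tau(\bm)$ for every $\bm$.
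A homotopy in a full subquiver is also a homotopy in the whole quiver.

\begin{lem}\label{hom}
\begin{itemize}
\item[a)] If $\bk\simeq\bk'$, then $\Pi(\bk)=\Pi(\bk')$ in $\CP(Q)$.
\item[b)] If $\bk$ is green and $\Pi(\bk)\equiv\SW$, then
$\SW=\Pi(\bk')$ for a green sequence $\bk'\simeq\bk$.
\end{itemize}
\end{lem}

\subsection{Height functions}

A {\em height function} is a map $\xi:I\times I'\to\Z$ which has the
parity of the vertex and changes by $\pm1$ along every edge. Such
functions are familiar from the octahedron recurrence \cite{Sp}.
The quiver $Q_\xi$ has its $X$--edges pointing down and its $X'$--edges
pointing up. If $\xi$ takes three values on an elementary square, the
sides of this square form two directed paths with common ends, and we add
a diagonal arrow in the opposite direction.

A {\em flip} raises a local minimum of $\xi$ by 2 or lowers a local
maximum by~2.

\begin{lem}\label{flip}
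A flip at $v$ mutates $Q_\xi$ at $v$. Any two height functions are joined
by a sequence of flips which avoids the vertices where they agree.
Any two flip sequences with the same ends are homotopic, with trivial
permutation.
\end{lem}

Once an initial height function is chosen, every $\xi$ therefore has a
well defined seed. We denote its dual basis by $g_v(\xi)$.

\begin{lem}\label{green}
Consider raising flips from the initial height function such that, for
each $a$, the indices $i$ of the flipped vertices $(i,a)$ form a reduced
word for an element $w_a$. This sequence is green, and its final seed is
$c_{(i,a)}=w_a(\alpha_i)\otimes\alpha'_a$. The same holds for lowering
flips, with the roles of $X$ and $X'$ exchanged.
\end{lem}

Let $\eta_t$ be the height function with values in $\{t,t+1\}$. Then
$Q_{\eta_0}=X\square X'$. By Lemma~\ref{green}, the left side $\SR$ of
(\ref{keller}) is the product along $\eta_0,\eta_1,\ldots,\eta_h$, and
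the right side $\SL$ is the product along
$\eta_0,\eta_{-1},\ldots,\eta_{-h'}$. Put
\[
 \SZ=\SR\,\SL^{-1}\in\CP(X\square X')\,,\qquad
 \nu(i,a)=(i^*,a^*)\,,\qquad G\xi=\xi\circ\nu+h+h'\,.
\]
The map $G$ takes height functions to height functions, and a flip at $v$
to a flip at $\nu(v)$. The seeds at $\eta_h=G\eta_{-h'}$ and at
$\eta_{-h'}$ are $-e_{(i^*,a)}$ and $-e_{(i,a^*)}$, respectively. Hence,
for every $\xi$, the seeds at $\xi$ and $G\xi$ differ only by the
relabelling $\nu$. It follows that the product along any flip sequence
from $\xi$ to $G\xi$ is conjugate to~$\SZ$.

From now on $X'$ is $A_n$ or $D_n$, numbered in the usual way, with the
fork of $D_n$ at $n-1$ and $n$. Let $d(a)=a$ in type $A$ and
$d(a)=\min(a,n-1)$ in type~$D$. Exchanging the colours in both diagrams
if necessary, we assume $\eps_a=d(a)+1$. Let $\rho_t$ be the height
function with
\[
 \rho_t(i,a)-d(a)\in\{t,t+1\}\,.
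\]
One passes from $\rho_t$ to $\rho_{t+1}$ by raising
$(i,1),\ldots,(i,n)$ for each $i\in I_{t+1}$. In type $A$, the quiver
$Q_{\rho_0}$ is the part of $\Gamma$ on the levels $1,\ldots,2n$.

\subsection{A Yang--Baxter equation for rows}

\begin{lem}\label{ladder}
Let $v_1,\ldots,v_m$ be positive vectors such that
$\fm{v_{k+1}}{v_k}=\fm{v_k}{v_{k+2}}=1$ and $\fm{v_k}{v_l}=0$ for
$|k-l|>2$. Then
\begin{equation}\label{YB}
 \prod_{k\ \mathrm{odd}}^{\rightarrow}[v_k]
 \prod_{k\ \mathrm{odd}}^{\rightarrow}[v_k+v_{k+1}]
 \prod_{k\ \mathrm{even}}^{\rightarrow}[v_k]
 \ \equiv
 \prod_{k\ \mathrm{even}}^{\rightarrow}[v_k]
 \prod_{k\ \mathrm{even}}^{\rightarrow}[v_k+v_{k+1}]
 \prod_{k\ \mathrm{odd}}^{\rightarrow}[v_k]\,,
\end{equation}
where all indices lie between $1$ and $m$.
\end{lem}

Consider the following operators on the lattice of $\Gamma$:
\[
 T_i\,e_{i,r}=-e_{i,r-2}\,,\qquad
 T_i\,e_{j,r}=e_{j,r}+e_{i,r-1}\ \ (j\sim i)\,,
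\]
the other basis vectors being fixed. This is a form of the braid group
action of~\cite{Ch}.

\begin{lem}\label{braid}
The $T_i$ preserve the form (\ref{gamma}) and satisfy the braid relations
of $X$, so that $T_w$ is defined for each element $w$ of the Weyl group.
If $ws_i>w$, then $T_w\,e_{i,r}$ is positive.
\end{lem}

For a finite set $S$ of vertices of $\Gamma$ and a reduced word
$\bi=(i_1,\ldots,i_N)$, define
\[
 \ST_S(\bi)=\pi_S\ \prod_{1\leq t\leq N}^{\rightarrow}\
 \prod_{r}^{\rightarrow}\,
 [T_{i_1}\cdots T_{i_{t-1}}\,e_{i_t,r}]\,.
\]
Only finitely many factors survive. We call the inner products
{\em rows}.

\begin{prop}\label{indep}
If $\bi$ and $\bi'$ are reduced words for the same element, then
$\ST_S(\bi)\equiv\ST_S(\bi')$.
\end{prop}

Let $\ST_r$ denote this product for $w_0$, with $S$ consisting of the
levels $r,\ldots,2n$. The freedom to choose the reduced word lets us
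split off the lowest level.

\begin{lem}\label{peel}
The left side of (\ref{tri}) is $\ST_1$, and
$\ST_r\equiv\ST_{r+1}\,\SF_r$ for $1\leq r\leq 2n$.
\end{lem}

Since $\ST_{2n+1}$ is empty, this proves Theorem~\ref{typeA}. In terms of
mutations we obtain the following.

\begin{prop}\label{Ahom}
Let $X'=A_n$. For any height functions $\xi$ and $\eta$, the flip
sequences from $\xi$ to $\eta$ and from $\xi$ to $G\eta$ are homotopic,
with permutation $\nu$.
\end{prop}

\subsection{Signed words and the fork}

We use quivers of words in the sense of Fock and Goncharov \cite{FG},
with a modified right end. The operations on words introduced below are
those of \cite{FG,SW,CGGS}.

A {\em signed word} is a sequence of positive letters $i$ and negative
letters $\bar\imath$, $i\in I$, in which every index occurs. The letters
with index $i$ cut the word into {\em gaps} of index $i$: a left outer
gap, some inner gaps, and a right outer gap $f_i$. A positive letter $i$
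standing between the gaps $a$ and $b$ contributes an arrow $a\to b$.
For each $j\sim i$ it also contributes half--arrows $b\to c$ and
$c\to a$, where $c$ is the gap of index $j$ containing the letter.
A negative letter contributes the opposite arrows. After all
contributions are added, half--arrows remain only between two left outer
or two right outer gaps. There is exactly one between $f_i$ and $f_j$
when $i\sim j$.

\begin{defn}
The quiver $Q^A$ of a signed word has the inner gaps as vertices.
The quiver $Q^D$ has, in addition, two copies of each $f_i$. Both copies
are joined to the inner gaps as $f_i$ is. A half--arrow $f_i\to f_j$ is
replaced by two disjoint arrows from the copies of $f_i$ to the copies
of $f_j$; either of the two matchings is allowed.
\end{defn}

For the word $B_{t+1}\cdots B_{t+2n+2}$, the quiver $Q^A$ is $Q_{\rho_t}$
for $X'=A_n$. For $X'=D_n$ we have $h'=2n-2$, and $Q_{\rho_t}$ is the
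quiver $Q^D$ of $B_{t+1}\cdots B_{t+h'}$. The $a$--th inner gap of index
$i$ is the vertex $(i,a)$, and the copies of $f_i$ are $(i,n-1)$ and
$(i,n)$.

We consider four operations and attach mutations to them.
\begin{itemize}
\item[(O1)] Interchange two neighbouring letters, unless they have the
same sign and equal or adjacent indices. If the indices are equal,
mutate at the gap between the letters.
\item[(O2)] Change the sign of the first or the last letter. In $Q^D$,
for a last letter of index $i$, mutate at both copies of $f_i$.
\item[(O3)] Replace $iji$ by $jij$, where $i\sim j$. Mutate at the gap
between the letters $i$, which becomes the gap between the letters $j$.
\item[(O4)] Replace $ii$ by $i$. Mutate at the gap between the letters,
and then {\em discard} this vertex.
\end{itemize}
Operations (O3) and (O4) are also allowed for negative letters.

\begin{lem}\label{ops}
Each operation turns the quiver of a word into the quiver of the new word.
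\end{lem}

A {\em segment} $U$ is a string of consecutive letters of one sign.
A {\em reduction} of $U$ is a sequence of operations (O1), (O3), (O4)
inside it. Let $\dagger$ reverse the order of letters and change their
signs. A {\em transport} of $U$ is a sequence of steps of three kinds.
\begin{itemize}
\item[(T1)] An operation (O1) or (O2) on letters outside $U$.
\item[(T2)] A letter of the opposite sign passes across $U$.
\item[(T3)] If $U$ ends the word, it is turned into $U^\dagger$: each of
its letters in turn, starting with the last, changes sign and passes to
the left across those which have not yet changed sign.
\end{itemize}
The same steps make sense for any other segment put in place of $U$.
We denote reductions and transports by their mutation sequences.

\begin{lem}\label{nat}
Let $\br$ reduce $U$ to $U'$, and let $\bt(U)$ be a transport. Let $\br'$
be the same reduction performed on the transported segment, with
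$\dagger$ applied for each step (T3). Then
\[
 \bt(U)\,\br'\simeq\br\,\bt(U')\,,
\]
and the permutation matches the discarded vertices. This holds in $Q^D$,
and also in $Q^A$ if there is no step (T3).
\end{lem}

Note that $\bt(U')$ avoids the discarded vertices. A transport does not
carry a segment through the left end of the word. That passage will be
supplied by Proposition~\ref{Ahom}.

Take $\eta_0$ as the initial height function. We call a linear form $g$
{\em good} if $\SZ$ is conjugate in $\CP(X\square X')$ to a product of
factors $[\gamma]^{\pm1}$ with $g(\gamma)=0$.

\begin{prop}\label{good}
Let $X'=D_n$ with $n\geq h+2$. Then $g_{(i,1)}(\xi)$ is good for every
$i\in I$ and every height function $\xi$.
\end{prop}

The bound on $n$ is removed by the next statement.

\begin{lem}\label{restr}
Let $D_n\subset D_N$ be the subdiagram on the last $n$ vertices, and let
$S$ be the corresponding set of vertices of $X\square D_N$. Up to
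(\ref{comm}), the map $\pi_S$ turns the two sides of (\ref{keller}) for
$(X,D_N)$ into those for $(X,D_n)$.
\end{lem}

\subsection{Proof of Theorem~\ref{main}}

Exchanging the two diagrams, and the two colours in one of them,
exchanges the sides of (\ref{keller}). So we may assume that $X'$ has
type $A$ or $D$.

For $X'=A_n$, apply Proposition~\ref{Ahom} to $\xi=\eta_0$ and
$\eta=\eta_{-h'}$. Lemma~\ref{hom} then gives $\SR=\SL$ in
$\CP(X\square X')$.

Let $X'=D_n$. By Lemmas~\ref{del} and~\ref{restr} we may assume
$n\geq h+2$. The Weyl group of $D_n$ acts by signed permutations of the
standard coordinates $\lambda_1,\ldots,\lambda_n$. On a vector
$\sum_a x_a\alpha'_a$ we have
\begin{equation}\label{lam}
\begin{gathered}
 \lambda_1=x_1\,,\qquad
 \lambda_k=x_k-x_{k-1}\quad(2\leq k\leq n-2)\,,\\
 \lambda_{n-1}=x_{n-1}+x_n-x_{n-2}\,.
\end{gathered}
\end{equation}
By Lemma~\ref{green}, for $0\leq m\leq n-2$,
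\[
 g_{(i,1)}(\eta_{-2m})=\omega_i\otimes(\lambda_1\circ c^{-m})\,,
\]
where $\omega_i$ is the coefficient of $\alpha_i$ and $c$ is one of the
two bipartite Coxeter elements of $D_n$. The two vertices of the fork
have the same colour, and the product of their reflections changes the
signs of $\lambda_{n-1}$ and $\lambda_n$. Hence $c$ permutes
$\lambda_1,\ldots,\lambda_{n-1}$ cyclically, up to signs. By
Proposition~\ref{good}, all the forms $\omega_i\otimes\lambda_k$ with
$k\leq n-1$ are good.

Suppose that $\SZ$ is conjugate to a product supported in a set $S$ of
vertices. Applying $\pi_S$, we see that $\SZ$ is conjugate to
$\pi_S(\SZ)$. Let $g$ be a good form with $g(e_v)\geq0$ for all $v\in S$.
Then $\pi_S(\SZ)$ is conjugate to a product of factors whose vectors are
positive, supported in $S$ and annihilated by $g$. Such vectors are
supported in $\{v\in S: g(e_v)=0\}$. So $S$ can be replaced by this subset.

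Start with $S=I\times I'$. For each $i$, use the forms
$\omega_i\otimes\lambda_1,\ldots,\omega_i\otimes\lambda_{n-1}$ in this
order. By (\ref{lam}), they remove $(i,1),\ldots,(i,n-2)$ one at a time,
and then $(i,n-1)$ and $(i,n)$ together. In the end $S$ is empty, and
therefore $\SZ=1$. \qed

\appendix
\section{Appendix}

\subsection{Proofs for Section~2.1}

{\bf Proof of Lemma~\ref{del}.}\
For positive $\alpha$ and $\beta$, the sum $\alpha+\beta$ is supported in
$S$ if and only if both summands are. So $\pi_S$ either keeps a relation
(\ref{comm}) or (\ref{pent}) unchanged or makes its sides identical.
\qed\vspace{2mm}

\noindent{\bf Proof of Lemma~\ref{hom}.}\
a) The first move inserts two mutually inverse factors. The second
interchanges factors which commute by (\ref{comm}). The two sides of the
third move form a pentagon of seeds. Let $\alpha,\beta$ be the
$c$--vectors of the two mutated vertices in one of these seeds, ordered
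so that $\fm{\alpha}{\beta}=1$. If both are positive, then by (\ref{mut})
the two ways from this seed to the seed with $-\alpha,-\beta$ give the
two sides of (\ref{pent}). So it suffices to find on the pentagon a seed
where both vectors are positive.

If $\beta$ is negative, mutating it gives $\alpha,-\beta$. If $\alpha$ is
negative too, mutating it next gives $-\alpha,-\beta$. Finally, let
$\alpha$ be negative and $\beta$ positive. The two neighbouring seeds
have the pairs $\{-\alpha,\alpha+\beta\}$ and $\{\alpha+\beta,-\beta\}$.
Either the first consists of positive vectors, or the second consists of
negative vectors, a case already treated.

b) It is enough to consider one move. Let $[\alpha][\beta]$ be consecutive
factors with $\fm{\alpha}{\beta}\in\{0,1\}$, coming from mutations at $k$
and $j$. Before these mutations we have
$\fm{c_j}{\alpha}=\fm{\beta}{\alpha}\leq0$, so $c_j=\beta$ by (\ref{mut}).
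The second or third homotopy move therefore applies and produces the
other side of the relation. Conversely, let $[\beta][\alpha+\beta][\alpha]$
be consecutive factors with $\fm{\alpha}{\beta}=1$, the first two coming
from $k$ and $j$. Then (\ref{mut}) gives $c_j=\alpha$ at the start and
$c_k=\alpha$ after two steps. So the mutations are $(k,j,k)$, and the
third move applies.
\qed

\subsection{Proofs for Section~2.2}

{\bf Proof of Lemma~\ref{flip}.}\
A diagonal joins the two corners of middle height in its square, so none
ends at a local extremum. At a local minimum $v$, arrows come in from the
$X$--neighbours and go out to the $X'$--neighbours. Each path
$x\to v\to y$ spans one square. Mutation adds an arrow $x\to y$. This
creates the required diagonal if the fourth corner has height $\xi(v)$,
and cancels the existing one if that corner has height $\xi(v)+2$.
This proves the first claim. It also shows that flips at two different
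local minima, or at two different local maxima, commute by the second
homotopy move.

Let $\xi\leq\eta$ and $\xi\neq\eta$. Among the vertices with
$\xi(v)<\eta(v)$, take one with $\xi(v)$ smallest. A neighbour $u$ with
$\xi(u)=\xi(v)-1$ would have $\eta(u)\geq\eta(v)-1>\xi(u)$, which is
impossible. So $v$ is a local minimum and can be raised. Thus $\xi$ is
joined to $\eta$ by raising flips. By commutativity and induction on the
length, any two such sequences are homotopic.

Arbitrary $\xi$ and $\eta$ are joined through the height function
$\max(\xi,\eta)$, which proves the second claim. In any flip sequence, a
lowering followed by a raising can be cancelled or interchanged. Hence
the sequence is homotopic to one which first ascends and then descends.
Two such sequences are compared by extending both up to a common upper
bound.
\qed\vspace{2mm}

\noindent{\bf Proof of Lemma~\ref{green}.}\
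We use induction. The vector at the next flipped vertex $(i,a)$ is
$w_a(\alpha_i)\otimes\alpha'_a$, which is positive since the word is
reduced. The incoming arrows are those from $(j,a)$, $j\sim i$.
So (\ref{mut}) replaces $w_a$ by $w_as_i$. At a local maximum the
incoming arrows are those from the $X'$--neighbours, and the argument is
the same.
\qed

\subsection{Proofs for Section~2.3}

{\bf Proof of Lemma~\ref{ladder}.}\
The case $m\leq1$ is trivial, and $m=2$ is (\ref{pent}). Put
$u_k=v_k+v_{k+1}$. The pairing $\fm{u_k}{v_l}$ vanishes unless
$l-k\in\{-2,0,1,3\}$. Let $m\geq3$, and let $\SW$ and $\SW'$ be the left
and right sides of (\ref{YB}) for $v_3,\ldots,v_m$. By (\ref{comm}) alone,
the two sides for $v_1,\ldots,v_m$ can be rearranged as
\[
 [v_1][u_1][v_3][v_2]\,\SW''\qquad\text{and}\qquad
 [v_2][u_2][v_1]\,\SW'\,,
\]
where $\SW=[v_3]\,\SW''$. By (\ref{44}), the first product is equivalent
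to $[v_2][u_2][v_1]\,\SW$. By induction, $\SW\equiv\SW'$.
\qed\vspace{2mm}

\noindent{\bf Proof of Lemma~\ref{braid}.}\
Write $e_{i,r}=z^r\alpha_i$ and define
$(z^r\alpha_i,z^s\alpha_j)=z^{s-r}C_{ij}$, where $C_{ii}=z+z^{-1}$,
$C_{ij}=-1$ for $i\sim j$, and $C_{ij}=0$ otherwise. Then $\fm{u}{v}$ is
the constant term of $(z^{-1}-z)(u,v)$, and
$T_iv=v-z^{-1}(\alpha_i,v)\,\alpha_i$. Hence
\[
 (T_iu,T_iv)=(u,v)+(u,\alpha_i)(\alpha_i,v)\,(C_{ii}-z-z^{-1})=(u,v)\,.
\]
The operators for non--adjacent vertices commute. For $i\sim j$ we have
\begin{equation}\label{TT}
 T_iT_j\,e_{i,r}=e_{j,r-1}\,.
\end{equation}
So both $T_iT_jT_i$ and $T_jT_iT_j$ send $e_{i,r}$ to $-e_{j,r-3}$. For a
neighbour $k\neq j$ of $i$, both send $e_{k,r}$ to
$e_{k,r}+e_{i,r-1}+e_{j,r-2}$. By the symmetry between $i$ and $j$, the
braid relation follows.

We prove positivity by induction on the length. Let $w=us_j>u$ and
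$ws_i>w$. If $us_i>u$, then $T_we_{i,r}$ equals $T_ue_{i,r}$ or
$T_ue_{i,r}+T_ue_{j,r-1}$. Otherwise $i\sim j$ and $w=u's_is_j$, where
$u'$ is shorter by two and $u's_j>u'$. In that case
$T_we_{i,r}=T_{u'}e_{j,r-1}$ by (\ref{TT}).
\qed\vspace{2mm}

\noindent{\bf Proof of Proposition~\ref{indep}.}\
Two reduced words for one element are related by commutations and braid
moves. Such a move, made after a prefix $u$, affects only the rows of the
letters involved. For a commutation, all factors of the two rows commute,
since $T_u$ preserves the form.

For a move $iji\to jij$, put $v_r=T_ue_{i,r}$ if $i\in I_r$ and
$v_r=T_ue_{j,r}$ if $j\in I_r$. By Lemma~\ref{braid}, these vectors
satisfy the assumptions of Lemma~\ref{ladder}. By (\ref{TT}), the rows of
$iji$ consist of $[v_r]$, of $[v_r+v_{r+1}]$, and of $[v_{r-1}]$, where
$r$ has the parity $\eps_i$. The rows of $jij$ have the same form with
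the other parity. Apply Lemma~\ref{ladder} to a finite range containing
all $r$ for which $v_r$ is supported in $S$, and then apply $\pi_S$.
\qed\vspace{2mm}

\noindent{\bf Proof of Lemma~\ref{peel}.}\
For $\beta=\sum b_i\alpha_i$ put
\[
 \beta^{(l)}=\sum_{i\in I_l}b_i\,e_{i,l}
 +\sum_{i\in I_{l+1}}b_i\,e_{i,l+1}\,.
\]
The definition of $T_i$ gives
$T_{\sigma_{l-1}}\,\beta^{(l)}=(\sigma_{l-1}\beta)^{(l-1)}$. Therefore
the rows of the word $B_p\cdots B_{p+h-1}$ are
\[
 \prod_{l\in p+2\Z}^{\rightarrow}\bigl[\beta_{k,i}^{(l)}\bigr]\,,
 \qquad 0\leq k<h\,,\quad i\in I_{p+k}\,.
\]
Since $\beta^{(2a-1)}=\beta\otimes\alpha'_a$, the choice $p=1$ shows that
$\ST_1$ is the left side of (\ref{tri}).

To compare $\ST_r$ with $\ST_{r+1}$, choose $p=r+1$ in both. A root which
does not belong to the last block has a nonzero coefficient at some
vertex of colour $p$, because its support is connected. So
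$\beta_{k,i}^{(l)}$ meets the level $l$, and $l\neq r$. Its row is
therefore the same in $\ST_r$ and $\ST_{r+1}$.

The rows of the last block of $\ST_r$ are
$[e_{i,r}][e_{i,r+2}]\cdots[e_{i,r'}]$, $i\in I_r$, and factors with
different $i$ commute. Successive use of (\ref{pent}) and (\ref{comm})
turns such a row into
\[
 [e_{i,r+2}]\cdots[e_{i,r'}]\cdot
 [e_{i,r}+\cdots+e_{i,r'}]\cdots[e_{i,r}+e_{i,r+2}][e_{i,r}]\,.
\]
The first part is the row of $\ST_{r+1}$, and the second belongs to
$\SF_r$.
\qed\vspace{2mm}

\noindent{\bf Proof of Proposition~\ref{Ahom}.}\
Take $\rho_0$ as the initial height function. By Lemma~\ref{green}, the
left side of (\ref{tri}) is the product of the green sequence $\bk$ along
$\rho_0,\ldots,\rho_h$.

Define $\bk'$ as follows. For $a=n,n-1,\ldots,1$, lower
$(i,a),\ldots,(i,n)$, first for all $i\in I_0$ and then for all
$i\in I_1$. Before stage $a$, the height of $(i,b)$ is $a-|a-b|$ for
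$i\in I_1$ and is larger by one for $i\in I_0$. So every step is made at
a local maximum. For each $i$ we obtain the reduced word
$(n)(n-1,n)\cdots(1,\ldots,n)$, whose inversion roots at stage $a$ are
\[
 \alpha'_a+\cdots+\alpha'_n\,,\quad\ldots,\quad
 \alpha'_a+\alpha'_{a+1}\,,\quad\alpha'_a\,.
\]
Thus $\Pi(\bk')$ is the right side of (\ref{tri}). The final height
function is $\rho_0(i,a)-2a$, which is $G^{-1}\rho_h$.

A green sequence is determined by its product. So Theorem~\ref{typeA} and
Lemma~\ref{hom} give $\bk\simeq\bk'$. The final seeds are $-e_{(i^*,a)}$
and $-e_{(i,a^*)}$, so the permutation is $\nu$. If $\bm$ is a flip
sequence from $\rho_h$ to $G\eta$, then $\nu(\bm)$ goes from
$G^{-1}\rho_h$ to $\eta$, and $\bk\,\bm\simeq\bk'\,\nu(\bm)$. It remains
to precede both by a flip sequence from $\xi$ to $\rho_0$ and to use
Lemma~\ref{flip}.
\qed

\subsection{Proofs for Section~2.4}

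{\bf Proof of Lemma~\ref{ops}.}\
We first keep all gaps and half--arrows, as in \cite{FG}. Interchanging
letters with different indices in (O1) does not alter the sum of their
contributions.

Let $a,u,b$ be the consecutive gaps of index $i$ around the two letters
with this index in (O1), (O3) or (O4). For $i\,\bar\imath$, the arrows at
$u$ are $a\to u$, $b\to u$, and $u\to c$ for each gap $c$ of adjacent
index containing the pair. Mutation reverses them and reverses the
half--arrows $c\to a$, $c\to b$. The result is the contribution of
$\bar\imath\,i$. For $iji$, let $a',b'$ be the gaps on the two sides of
$j$. The arrows at $u$ come from $a,b'$ and go to $a',b$. Mutation
reverses them, creates $a\to b$, cancels $a'\to b'$, and reverses the
half--arrows $a'\to a$, $b\to b'$. The result is the contribution of
$jij$. For $ii$, the only arrows at $u$ are $a\to u\to b$, and mutation
creates $a\to b$.

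Every contribution of the first letter involves a left outer gap, and
every contribution of the last letter involves a right outer gap. This
settles (O2), except at the right end in $Q^D$. For a last letter $i$
with the gap $a$ on its left, the arrows at $f_i$ are $a\to f_i$ and the
matchings $f_i\to f_j$. Mutation at both copies reverses them and adds
one arrow from $a$ to each copy of $f_j$. This reverses the contribution
$f_j\to a$, as required.

Finally, if a mutation at an inner gap reverses a half--arrow
$f_j\to f_i$, then in $Q^D$ it adds all four arrows from the copies of
$f_i$ to those of $f_j$. Two cancel, and a matching remains.
\qed\vspace{2mm}

\noindent{\bf Proof of Lemma~\ref{nat}.}\
We show also that the permutation matches equal gaps of the two final
words. It may exchange the copies of some $f_i$, which is harmless since
they are always mutated together. By induction, it suffices to treat one
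operation of $\br$ and one step of the transport. Changing all signs
reverses all arrows, so we may take $U$ positive.

$\bullet$\ Operations on disjoint sets of letters commute. Indeed, an
arrow between two gaps comes from a letter which bounds one of them and
bounds or lies in the other. A gap mutated by an operation is bounded by,
and contains, only letters involved in this operation. So there are no
arrows between the vertices mutated by the two operations. This settles
(T1).

$\bullet$\ For (T2), reversing the transport if necessary, we let the
letter come from the left. There is nothing to prove unless it is
$\bar\imath$ and the operation applies to $ii$, $iji$ or $jij$. The last
case is inverse to the second. In $\bar\imath\,ii$ and $\bar\imath\,iji$,
let $u,v$ be the two inner gaps of index $i$. They are joined by one
arrow. Crossing followed by the operation gives $(u,v,u)$, and the
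opposite order gives $(v,u)$. This is the third homotopy move, and its
transposition matches the gaps correctly.

$\bullet$\ For (T3), write $U=U_1U_2U_3$, where $U_2$ consists of the
letters involved in the operation. Up to commutation of disjoint
operations, step (T3) for $U$ consists of step (T3) for $U_2$ and of steps
(T1), (T2) for $U_2$ and $U_2^\dagger$. So we may assume $U=U_2$. If
$U=ij$ with different non--adjacent indices, the mutations at $f_i$ and
$f_j$ commute.

In the other two cases we use triangulations of a polygon. Their graph is
the edge graph of the associahedron, whose two--dimensional faces are
squares and pentagons. So two sequences with the same ends are homotopic.
Below, $f_i$ stands for the mutation at both copies.

For $U=ii$, with inner gap $u$, we compare $(f_i,u,f_i,u)$ with $(u,f_i)$.
The subquiver is that of the hexagon $0,\ldots,5$ with the diagonals
$u=03$ and $f_i=\{02,35\}$. Both sequences end with $u=25$ and
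$f_i=\{15,24\}$.

For $U=iji$ we compare $(f_i,u,f_j,f_i,u)$ with $(u,f_j,u,f_i,f_j)$. The
subquiver consists of two oriented triangles $u\to f_i\to f_j\to u$
sharing $u$. It is that of the octagon $0,\ldots,7$ with $u=04$,
$f_i=\{02,46\}$ and $f_j=\{24,06\}$. The two sequences create the
diagonals
\begin{align*}
 &\{14,05\},\quad 15,\quad \{13,57\},\quad \{35,17\},\quad 37\,;\\
 &26,\quad \{36,27\},\quad 37,\quad \{35,17\},\quad \{13,57\}\,.
\end{align*}
Both end with $u=37$, $f_i=\{35,17\}$ and $f_j=\{13,57\}$.
\qed\vspace{2mm}

\noindent{\bf Proof of Proposition~\ref{good}.}\
Put $H=h+h'$, and note that $h'\geq2h+2$. By Lemma~\ref{flip}, the form
$g_{(i,1)}(\xi)$ depends only on $i$ and $\xi(i,1)$. So it equals
$g_{(j^*,1)}(\rho_{t+h})$, where $t=\xi(i,1)-h-1$ and
$j=i^*\in I_{t+1}$. We write the proof for $t=0$. The general case is
obtained by shifting all indices.

Consider the segment $U=B_1\cdots B_{h+1}$ of the word
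$B_1\cdots B_{h'}$. Since $B_2\cdots B_{h+1}$ is a reduced word for $w_0$,
operations (O1) and (O3) turn it into a word beginning with $j$. Move the
letter $j$ of $B_1$ to the end of $B_1$ and apply (O4). Denote this
reduction by $\br$. Its last mutation is at $u=(j,1)$, and $u$ is not
mutated earlier.

{\bf i)} {\em After $\br$, the form $g_u$ equals $g_{(j^*,1)}(\rho_h)$.}
By (F2), we may check this with $\rho_0$ as the initial height function.
Until the last step, $g_u$ is the coordinate form $e_u^*$, so $c_u$ is
positive. Just before that step, $u$ has no incoming arrow, because the
gap on its left is outer. So the mutation only changes the sign of $c_u$,
and $g_u$ becomes $-e_u^*$. By Lemma~\ref{green},
$g_{(j^*,1)}(\rho_h)=-e_u^*$ as well.

{\bf ii)} {\em Flip sequences from $\rho_0$ to $G\rho_0=\rho_H$.}
Suppose that the letters of $B_1,\ldots,B_H$, in this order, become
negative at the left end, pass to the right across positive letters, and
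become positive at the right end. A letter of $\bar B_m$ then joins the
block $B_{m+h'}$. We claim that, however these operations are interleaved,
the mutations are raising flips.

Indeed, let $\bar\imath$ from $\bar B_{m'}$ cross $i$ from $B_m$, and put
$a=(m-m')/2$. Among the letters with index $i$ or $k\sim i$, those to the
left of the pair are exactly those of the blocks strictly between $m'$
and $m$. So the mutated gap is $(i,a)$, and it lies in the gaps $(k,a)$.
Its arrows come in from these gaps and go out to its $X'$--neighbours.
Hence it is a local minimum. The same holds for the copies of $f_i$ when
the last letter is $\bar\imath$. Each vertex $(i,a)$ is raised once for
every $m'\in\{1,\ldots,H\}$ with $i\in I_{m'}$, so the final height
function is $\rho_H$.

We choose such a sequence in the form $\bp_1\bp_2$. In $\bp_1$, the blocks
$B_1,\ldots,B_{2h+2}$ change sign and pass only across each other. The
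word becomes
\[
 \bar B_{2h+2}\cdots\bar B_1\,B_{2h+3}\cdots B_{h'}\,.
\]
It contains the segment $\bar B_{2h+1}\cdots\bar B_{h+1}=(U^*)^\dagger$,
where the star is applied to every letter. The remaining operations can
be arranged as a transport $\bp_2$ of this segment. First send
$\bar B_1,\ldots,\bar B_h$ through the right end. Next move the whole
segment to the right end and apply (T3). Then send $\bar B_{2h+2}$ and the
blocks $B_{2h+3},\ldots,B_H$ through the right end, one letter at a time.
The segment ends as $U^*=B_{H+1}\cdots B_{H+h+1}$, at the beginning of the
word. There its reduction $\br^*$ is $\nu(\br)$, since $a^*=a$ for
$a\leq n-2$. Let $\br_2$ be the reduction $(\br^*)^\dagger$ performed
after $\bp_1$. By Lemma~\ref{nat},
\begin{equation}\label{st2}
 \bp_2\,\nu(\br)\simeq\br_2\,\bq_2\,,
\end{equation}
where $\bq_2$ avoids the discarded vertex.

{\bf iii)} {\em Passage through the left end.}
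The sequences $\bp_1$ and $\br_2$ lie in the full subquiver on the vertices
$(i,a)$ with $a\leq h$. This is the quiver $Q^A$ of $B_1\cdots B_{2h+2}$,
that is, $Q_{\rho_0}$ for the pair $(X,A_h)$. Denote the maps $\nu$ and
$G$ of this pair by $\nu_A$ and $G_A$. The sequence $\bp_1$ raises $(i,a)$
exactly $h+1-a$ times, so it ends at $G_A\rho_{-h}$. By
Proposition~\ref{Ahom}, it is homotopic, with permutation $\nu_A$, to the
flip sequence $\bt$ along $\rho_0,\rho_{-1},\ldots,\rho_{-h}$.

In terms of words, $\bt$ makes each letter of the last $h$ blocks
negative, moves it to the left end, and makes it positive again. So $\bt$
is a transport of $U$ in $Q^A$ without steps (T3). It ends at the word
$B_{1-h}\cdots B_{h+2}$. Let $\br_1$ be the reduction $\br$ of $U$ in this
word. By Lemma~\ref{nat}, $\bt\,\br_1\simeq\br\,\bq_1$, where $\bq_1$
avoids $u$. Applying the star and $\dagger$ to this word gives
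$\bar B_{2h+2}\cdots\bar B_1$, and acts on its inner gaps as $\nu_A$.
Hence $\br_2=\nu_A(\br_1)$, and
\begin{equation}\label{st1}
 \bp_1\,\br_2\simeq\bt\,\br_1\simeq\br\,\bq_1\,.
\end{equation}

All the permutations in (\ref{st2}) and (\ref{st1}) match the discarded
vertices. Combining the two, we obtain
\[
 \bp_1\bp_2\,\nu(\br)\simeq\br\,\bq\,,
\]
where $\bq$ avoids $u$. The seeds at $\rho_0$ and $\rho_H$ differ by
$\nu$, so $\nu(\br)$ and $\br$ contribute the same product. By
Lemma~\ref{hom}, $\Pi(\bp_1\bp_2)$, and therefore $\SZ$, is conjugate to
$\Pi(\bq)$. Along $\bq$, the form $g_u$ is constant and annihilates every
mutated $c$--vector. In view of {\bf i)}, this proves the proposition.
\qed\vspace{2mm}

\noindent{\bf Proof of Lemma~\ref{restr}.}\
For the left side the claim is clear. On the right side, both products
contain each factor $[\alpha_i\otimes\beta']$, with $\beta'$ a positive
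root of $D_n$, exactly once. It suffices to show that, for any $X'$, the
relative order of two factors with nonzero pairing is determined by the
sign of this pairing.

Let $A$ be the adjacency matrix of $X'$, and put $P_{-1}=0$, $P_0=1$,
$P_{k+1}=AP_k-P_{k-1}$. These symmetric matrices commute with each other.
Induction gives
\[
 \beta'_{k,a}=(P_k+P_{k-1})\,\alpha'_a\,,\qquad
 P_kP_{l-1}-P_{k-1}P_l=P_{l-k-1}\quad(k\leq l)\,.
\]
The two summands of $\beta'_{k,a}$ are supported on different colours.
So $P_k$ has no negative entry for $k<h'$. In a factor
$[\alpha_i\otimes\beta'_{k,a}]$ of (\ref{keller}), the summand with $P_k$
lies on odd vertices and the summand with $P_{k-1}$ lies on even vertices.
For two factors with $k\leq l$ we therefore find
\[
 \fm{\alpha_i\otimes\beta'_{k,a}}{\alpha_j\otimes\beta'_{l,b}}=
 \begin{cases}
 -(AP_{l-k-1})_{ab}\leq0 & \text{if } i=j\,,\\
 \phantom{-}(P_{l-k-1})_{ab}\geq0 & \text{if } i\sim j\,,\\
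 \phantom{-}0 & \text{otherwise}\,.
 \end{cases}
\]
Thus non--commuting factors stand in the same order in the two products,
and these products are related by (\ref{comm}).
\qed

\end{document}
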